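# Broad Histogram: Proofs for an Unbiased and Rapidly Mixing Microcanonical Simulator

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Broad Histogram Method obtains the degeneracy $g(E)$ from microcanonical averages. A simple way to measure these is to flip random spins, rejecting only the flips that leave a narrow energy window. The evidence that this simulator is unbiased and efficient has been numerical.

We prove both properties for the Ising ferromagnet with $N$ spins. On the square lattice the simulator is unbiased at every energy of positive temperature, whereas in higher dimensions it has traps. In any dimension, at every temperature above the critical one, it equilibrates in $O(\ln N)$ sweeps from a wide class of starts. Its error is then $C/\sqrt{counts}$, with $C$ independent of $N$. On the square lattice we also prove polynomial mixing: from every state of the central level above the critical temperature, and from polynomially warm starts in the critical region and, up to spin reversal, below it.

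&nbsp;

A thermal average can be assembled from two functions of the energy, the degeneracy $g(E)$ and the uniform average $\langle Q(E)\rangle$ over level $E$:

$$\langle Q\rangle_\beta=\frac{\sum_E\langle Q(E)\rangle\,g(E)\,e^{-\beta E}}{\sum_E g(E)\,e^{-\beta E}}.\tag1$$

The Broad Histogram Method [1] reduces the first function to the second. If $N^{\rm up}$ and $N^{\rm dn}$ count the spin flips that raise and lower the energy by a fixed $\Delta E$, then

$$g(E)\,\langle N^{\rm up}(E)\rangle=g(E+\Delta E)\,\langle N^{\rm dn}(E+\Delta E)\rangle.\tag2$$

Everything therefore rests on a microcanonical sampler. We study the one proposed by de Oliveira [2], following Lee [3]. Take the Ising ferromagnet on a periodic lattice of side $L\ge4$ in dimension $d\ge2$, with $N=L^d$. The energy $H(S)$ is the number of unsatisfied bonds, an even integer. Fix a level $E$ and the window

$$W=\{S:\ |H(S)-E|\le 2d\}.$$

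One step picks a uniform site $x$ and moves to the flipped state $S^x$ if $S^x\in W$. A sweep is $N$ steps. Only visits to level $E$ are recorded, and $counts$ is their number.

The transition matrix $P$ is symmetric, so the uniform measure $\nu$ on $W$ is stationary. This does not tell us whether the walk reaches the whole level, or how long it takes. Reference [2] answers empirically: on a $32\times32$ lattice, the deviations from the exact $g(E)$ fall as $1/\sqrt{counts}$.

The same questions arise for Creutz's demon and for overlapping windows [4], and for the later Wang–Landau, transition matrix and energy ceiling methods [5]. Convergence theorems such as [6] assume an ergodic underlying walk and concern a fixed system. Bounds in terms of $N$ are known for canonical dynamics [7–9], and for dynamics conserving the magnetisation, a constraint linear in the spins [10]. The closest in spirit is the transfer of inequalities to a conditioned measure by Barthe and Milman [10]. We know of no published bound of this kind for an energy window of fixed width.

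To state ours, write $\mu=\mu_\beta\propto e^{-\beta H}$ for the canonical measure, $\beta_c$ for the critical point, and $\nabla_xf(S)=f(S^x)-f(S)$. Put

$$\mathcal E(f)=\tfrac12\sum_x\nu[(\nabla_xf)^2;\,S^x\in W]=N\nu[f(1-P)f],\qquad \mathcal G(F)=\sum_x\mu[(\nabla_xF)^2].\tag3$$

Let $\|f\|=\max|f|$ and ${\rm Ent}_\nu\,\rho=\nu(\rho\ln\rho)-\nu(\rho)\ln\nu(\rho)$. A function is *even* if reversing all spins leaves it unchanged, as is the case for $N^{\rm up}$ and $N^{\rm dn}$. We say that $E$ *matches* $\beta$ if $|E-\mu(H)|\le\sqrt N$. The positive constants $c,C$ do not depend on $L$ and may change from line to line, and $\asymp$ means equality up to such constants. After Theorem 1, $L$ is assumed large.

**Theorem 1.** *Let $d=2$, and let $E\le N$ be a non-empty level. From any start in $W$ with $H\le E+2$, the recorded average of every even $Q$ converges almost surely to $\langle Q(E)\rangle$, with fluctuations $O(1/\sqrt{counts})$. If $E\ge2L-2$, this holds for all $Q$. For $d\ge3$ and $L$ a multiple of 8, it fails for an even $Q$ and a start on the central level $E=N/4$.*

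**Theorem 2.** *Let $d\ge2$ and $0<\beta<\beta_c$, and let $E$ match $\beta$. For all $f$,*

$${\rm Var}_\nu f+{\rm Ent}_\nu f^2\le C\,\mathcal E(f)+e^{-cN}\|f\|^2.\tag4$$

*The constants are uniform on compact subintervals of $(0,\beta_c)$.*

Both terms have the best possible order. A single spin has variance 1 and $\mathcal E\le2$. In $d=2$, stripes of width two have $H=N/2$, and are frozen when $E=N/2-4$, a paramagnetic energy.

**Corollary.** *In the setting of Theorem 2 there is $c_0>0$ with the following property. Let $e^{-c_0N}\le\delta\le1/2$, and let the initial law have density at most $e^{c_0N}$ with respect to $\nu$. Discard a Poisson number of steps with mean $CN\ln(N/\delta)$, and then measure during $n$ steps, where $CN/\delta\le n\le e^{c_0N}$. With probability at least $1-\delta$, we have $counts\ge cn$, and the relative errors in $\langle N^{\rm up}(E)\rangle$ and $\langle N^{\rm dn}(E)\rangle$ are at most $C/\sqrt{\delta\,counts}$.*

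By (2), two such runs give $\ln[g(E+\Delta E)/g(E)]$ to the same accuracy. One admissible start is a canonical state pushed into $W$ by any rule that changes at most a small fixed fraction of the spins.

**Theorem 3.** *Let $d=2$ and $0<\beta<\beta_c$, and let $E$ match $\beta$. From every state of level $E$, the recorded state is within total variation distance $\delta\le1/2$ of uniform after $N^C\ln(1/\delta)$ counts.*

**Theorem 4.** *Let $d=2$. Suppose either that $\beta=\beta_c$ and $|E-\mu(H)|\le\kappa L\ln L$ with $\kappa$ fixed, or that $\beta>\beta_c$, $E$ matches $\beta$ and $f$ is even. For every $k$ there is $C$ such that*

$${\rm Var}_\nu f\le N^C\,\mathcal E(f)+N^{-k}\|f\|^2.\tag5$$

*Hence a polynomially bounded initial density (even, if $\beta>\beta_c$) relaxes to any inverse-polynomial accuracy in a Poisson number of steps with polynomial mean.*

The first case covers the finite-size critical region $|\beta-\beta_c|=O(1/L)$, where the test of [2] was made.

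Besides the Griffiths and FKG inequalities and the basic properties of the Fortuin–Kasteleyn (FK) representation [11], we use the following published results.

- **(A)** Uniformly for $\beta\le\beta_1<\beta_c$, ${\rm Var}_\mu F+{\rm Ent}_\mu F^2\le C\mathcal G(F)$ [7]. The only hypothesis in [7] is bounded susceptibility, which holds by [12]. In particular ${\rm Var}_\mu H\le CN$.
- **(B)** For uniform $j$-subsets of $M$ points, with $j/M$ bounded away from 0 and 1, ${\rm Ent}\,f^2$ is at most $C/M$ times the mean sum of the squared changes of $f$ under exchanges [13].
- **(C)** In $d=2$ at $\beta_c$, ${\rm Var}_\mu F\le N^z\mathcal G(F)$ for an absolute $z$. This holds on the torus and on squares with any boundary spins [8].
- **(D)** In $d=2$ at $\beta>\beta_c$, heat-bath dynamics from a random ground state comes within any inverse-polynomial distance of $\mu$ in polynomial time. The total magnetisation $\Sigma$ satisfies $\mu(|\Sigma|\le2)\le e^{-cL}$. See [9] and the references there.
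- **(E)** In $d=2$, ${\rm Var}_\mu H\le CN$ in a neighbourhood of any $\beta\ne\beta_c$. In a neighbourhood of $\beta_c$ it is at most $CN\ln N$, and at $\beta_c$ it is at least $cN\ln N$ [14].
- **(F)** In the critical planar FK model, with any boundary condition, an annulus of fixed shape contains an open circuit with probability at least $c$. The same holds for a dual circuit [15].

We begin with connectivity in $d=2$. The first lemma shows that the floor of the window is no obstacle. Its argument is in the spirit of combinatorial Morse theory [16].

**Lemma 1.** *Let $E\le N$. A path of flips with both ends in $W$, and with $E-m\le H\le E+4$ throughout, can be replaced by a path in $W$ with the same ends. Each new state is within $m$ flips of an old one.*

*Proof.* Suppose the lowest energy on the path is at most $E-6$, and let $S$ be a state where it is attained. Call a site *rising* if its flip raises $H(S)$. The $N$ possible energy changes add up to $4(N-H(S))\ge24$, and each is at most 4. So there are at least six rising sites.

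If the path has a step $S\to S^x$ at the lowest energy, take a rising site $y$ not adjacent to $x$ and substitute $S\to S^y\to S^{yx}\to S^x$. After this, every visit to the lowest energy has the form $S^x\to S\to S^y$, with $x,y$ rising. If $x=y$, delete the visit. If $x,y$ are distinct and not adjacent, replace $S$ by $S^{xy}$, whose energy is at most $E+2$.

If $x,y$ are adjacent, join them by a sequence of rising sites in which consecutive ones are distinct and not adjacent, and make the same replacement for each consecutive pair. Such a sequence exists. Otherwise the rising sites would split into two classes, with each site of one adjacent to each site of the other. This allows at most five sites, since a site has four neighbours and two sites share at most two.

The lowest energy has now risen, and the new states are within two flips of old ones. Repeat, at most $m/2$ times. ∎

The second lemma gives an explicit form of the fact, familiar from metastability theory [17], that planar local minima are shallow.

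**Lemma 2.** *Suppose a column contains a maximal run of $w<L$ equal spins. Then $H$ can be strictly lowered, never exceeding its initial value by more than 2, by reversing at most $w$ horizontal segments spin by spin. These lie in the rows of the run or in the row above it.*

*Proof.* Say the run is minus, with top site $x$ in row $j$. Let $I$ be the maximal arc of columns, containing that of $x$, on which row $j$ is minus and row $j+1$ is plus. A spin with two opposite neighbours flips at no cost. There are three cases.

1. $I$ is the whole circle. Reverse row $j$ in order. The first flip costs at most 2, the following ones nothing, and the last gains at least 2.
2. Row $j$ has a plus spin next to an end of $I$. Reverse $I$ in row $j$, starting from that end. No flip has a positive cost.
3. Otherwise both rows are minus next to both ends of $I$. Reverse $I$ in row $j+1$. No flip has a positive cost and the last gains at least 2, so we are done.

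In the first two cases the run has been shortened at no net cost, and we repeat. When its length is one, $x$ has an additional plus neighbour below it, so the energy strictly falls. ∎

*Proof of Theorem 1.* By Lemma 2, applied to columns or rows, every state with $H\le E+2$ descends to a ground state without exceeding $E+4$. So for every $S'$ of level $E$, the start is joined under this ceiling to $S'$ or to $-S'$. By Lemma 1 the path can be taken in $W$.

The component of the start is either equal to its reversal or disjoint from it. It therefore contains all of level $E$, or exactly one state from each pair $\pm S'$. The ergodic and central limit theorems for finite chains give the first assertion. Reversing a ground state row by row keeps $H\le2L+2$, which gives the second.

For $d\ge3$, start from alternating slabs of thickness four, perpendicular to the first axis, so that $H=N/4$. Reversing at most three spins cannot lower the number of unsatisfied bonds along that axis, since each run of four keeps an unchanged spin. Reversing exactly three breaks at least $3(2d-2)-4>2d$ transverse bonds, which leaves $W$. The walk thus stays within two flips of its start. It always has at least $E$ unsatisfied bonds along the first axis, whereas the microcanonical average is $E/d$. ∎

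For the rates, we let part of the system act as a heat bath for the rest. Fix a maximal set $\mathcal A$ of sites at mutual distance at least three. A site of $\mathcal A$ is a *switch* if its neighbouring spins sum to $\pm2$, so that its flip changes $H$ by $\pm2$. It is *on* in the position of higher energy, and *off* otherwise. Flipping one switch affects no other.

The *skeleton* $\eta(S)$ is $S$ with all switches turned off. Let $M$ be their number. Under $\mu(\cdot|\eta)$ they are on independently with probability $p$, while on level $E$ a fraction exactly $q$ of them is on, where

$$p=\frac1{1+e^{2\beta}},\qquad q=\frac{E-H(\eta)}{2M}.$$

Let $\beta$ range over a compact interval. Given all other spins, any pattern on a site and its neighbours has probability at least $c$. Hence every pattern occurs at $cN$ or more sites of $\mathcal A$, except with probability $e^{-cN}$. In particular we can fix $a>0$ such that $2a\le p\le1-2a$ and

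$$\mu(M<2aN)\le e^{-cN}.\tag6$$

Call $\eta$ *regular* if $M\ge aN$ and $a\le q\le1-a$. Since $e^{-\beta H}$ varies by a bounded factor over $W$,

$$\nu(\eta)\asymp\mu(\eta)\,\frac{\mu(W|\eta)}{\mu(W)}.\tag7$$

Standard binomial estimates give

$$cN^{-1/2}e^{-CN(q-p)^2}\le\mu(W|\eta)\le CN^{-1/2}e^{-cN(q-p)^2}.\tag8$$

The lower bound holds for regular $\eta$, and the upper bound whenever $M\ge aN$. Thus $\mu(W)\le CN^{-1/2}$ for every $E$.

Suppose also that $E$ matches $\beta$ and ${\rm Var}_\mu H\le CN$. Then $2M(q-p)=E-\mu(H|\eta)$ has second moment at most $CN$. Chebyshev's inequality and (8) give

$$\mu\big(|q-p|>K/\sqrt N\big)\le C/K^2+e^{-cN},\qquad\mu(W)\asymp N^{-1/2}.\tag9$$

Whenever $\mu(W)\ge N^{-C}$, equations (6)–(8) show that $\nu$ gives exponentially small weight to $M<2aN$, and to $|q-p|>\theta$ for any fixed $\theta>0$.

Write $\eta\sim_x\eta'$ if $\eta=\eta(S)$ and $\eta'=\eta(S^x)$ for some $S$. Let $D_x$ consist of $x$ and its neighbour in $\mathcal A$, if there is one. Outside $D_x$, such skeletons have the same spins and the same switches, and none of those switches is adjacent to $D_x$. So there are at most four $\eta'$ for given $\eta$ and $x$. They satisfy $\mu(\eta')\asymp\mu(\eta)$, and $|q'-q|\le C/N$ if $\eta$ is regular. For a function $F$ of the skeleton,

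$$\mathcal G(F)\le\sum_x\sum_{\eta\sim_x\eta'}\mu(\eta)\,[F(\eta)-F(\eta')]^2.\tag{10}$$

Let $\mathcal D(F)$ be this sum with $\nu$ in place of $\mu$, restricted to pairs of regular skeletons.

**Lemma 3.** *(i) For regular $\eta$, the conditional variance of $f$ and the conditional entropy of $f^2$ under $\nu(\cdot|\eta)$ are at most $C\sum_x\nu[(\nabla_xf)^2;S^x\in W\,|\,\eta]$.*

*(ii) If $F=\nu(f|\eta)$ or $F=\nu(f^2|\eta)^{1/2}$, then $\mathcal D(F)\le C\mathcal E(f)$.*

*Proof.* (i) Given $\eta$, the $2d+1$ levels have comparable weights, and on each of them the set of on switches is uniform. Apply (B) on each level. An exchange consists of two flips through an adjacent level of $W$, and each flip serves $O(M)$ exchanges. This bounds the entropy within the levels.

The entropy between the levels is at most $C\sum_j(f_{j+1}-f_j)^2$, where $f_j$ is the root mean square of $f$ on level $j$. Turning on a uniformly chosen off switch $y$ couples consecutive levels. By Minkowski's inequality, $(f_{j+1}-f_j)^2$ is at most the mean of $(\nabla_yf)^2$. This proves the entropy bound, and linearising it gives the variance bound.

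(ii) Fix regular $\eta\sim_x\eta'$. To *steer* to a level means to flip uniformly chosen switches outside $D_x$, all in the same direction, until that level is reached. Draw $S$ from $\nu(\cdot|\eta)$. Independently, draw from $\nu(\cdot|\eta')$ a target level and a target pattern on $D_x$. For each spin of $D_x$ that must change, steer to level $E$ and flip it. Finally steer to the target level. This path has bounded length and stays in $W$.

Condition on the initial and target levels and patterns. At every stage, the on switches outside $D_x$ form a uniform set of a prescribed size $qM+O(1)$. Hence the final state $S'$ has law $\nu(\cdot|\eta')$. Moreover, any given state is visited with probability at most $C/(|W|\nu(\eta))$, and a given switch outside $D_x$ is flipped from it with probability at most $C/N$.

For both choices of $F$, $[F(\eta)-F(\eta')]^2\le\mathbb E[f(S)-f(S')]^2$. Apply the Cauchy–Schwarz inequality along the path, multiply by $\nu(\eta)$, and sum. Given $x$, a visited state $Z$ determines $\eta$ and $\eta'$ outside $D_x$, so only boundedly many pairs use it. The total coefficient of $(\nabla_yf(Z))^2$ is therefore at most

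$$\frac C{|W|}\Big(\#\{x:y\in D_x\}+N\cdot\frac1N\Big)\le\frac C{|W|}.\qquad∎$$

*Proof of Theorem 2.* By (8), no single canonical measure is comparable to $\nu$ on all the relevant skeletons. We therefore cut the range of $q$ into slices, in the manner of IMS localisation, and compare each slice with the canonical measure at its own temperature.

Normalise $\nu(f^2)=1$. Let $h=\nu(f^2|\eta)^{1/2}$ on regular skeletons, and $h=0$ elsewhere. Let $\chi(t)=\cos(\pi t/2)$ on $[-1,1]$, and zero outside. For a small fixed $\theta$ and integers $|i|\le2\theta\sqrt N$, put

$$p_i=p+i/\sqrt N,\qquad\chi_i=\chi\big(\sqrt N(q-p_i)\big),\qquad h_i=h\chi_i.$$

At most two $\chi_i$ are non-zero at any $\eta$, and $\sum_i\chi_i^2=1$ when $|q-p|\le\theta$. Let $\mu_i$ and $\mathcal G_i$ refer to the temperature with switch probability $p_i$. For small $\theta$, (A) holds uniformly in $i$. By (7) and (8), regular skeletons with $|q-p_i|\le2/\sqrt N$ satisfy

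$$\nu(\eta)\asymp\omega_i\,\mu_i(\eta),\qquad\omega_i=\frac1{\sqrt N\mu_i(W)}\ge c.$$

In particular $\mu_i(h_i^2)\le C$. Using $t\ln t\ge-1$ and then (A),

$$\nu(h_i^2\ln_+h_i^2)\le C\omega_i\big[{\rm Ent}_{\mu_i}h_i^2+\mu_i(h_i^2)\big]\le C\omega_i\,\mathcal G_i(h_i)+C\nu(h_i^2).$$

Bound $\mathcal G_i(h_i)$ by (10). For a regular pair, $\sum_i[\chi_i(\eta)-\chi_i(\eta')]^2\le C/N$, and there are $N$ sites $x$. A contributing pair with only one regular member has $M<2aN$. Hence

$$\sum_i\omega_i\,\mathcal G_i(h_i)\le C\mathcal D(h)+C+CN\,\nu(M<2aN)\,\|f\|^2.$$

Now split ${\rm Ent}_\nu f^2$ into the entropy given $\eta$ and the entropy of $\nu(f^2|\eta)$. On regular skeletons with $|q-p|\le\theta$, use Lemma 3 and the inequality $h^2\ln h^2\le\sum_ih_i^2\ln_+h_i^2+h^2\ln2$. The other skeletons contribute at most $Ne^{-cN}\|f\|^2$, since $f^2\le2^N$. We obtain

$${\rm Ent}_\nu f^2\le C_1\mathcal E(f)+C_1\nu(f^2)+e^{-cN}\|f\|^2.\tag{11}$$

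To remove the middle term, we first show that for each $\varepsilon>0$ and large $N$,

$${\rm Var}_\nu f\le C_\varepsilon\,\mathcal E(f)+\varepsilon\|f\|^2.\tag{12}$$

Take $\|f\|=1$. Let $F=\nu(f|\eta)$ on regular skeletons, and zero elsewhere. Put $G=F\,\psi(\sqrt N(q-p)/K)$, where $\psi$ is 1 on $[-1,1]$, zero outside $[-2,2]$, and linear in between. On the regular skeletons involved, $\mu(\eta)\le Ce^{CK^2}\nu(\eta)$, so (10) gives

$$\mathcal G(G)\le Ce^{CK^2}\mathcal D(F)+C/K^2+e^{-cN}.$$

On all regular skeletons $\nu(\eta)\le C\mu(\eta)$. By (9),

$${\rm Var}_\nu F\le C\,{\rm Var}_\mu G+C/K^2+e^{-cN}.$$

Here $C$ does not depend on $K$. Then (A) and Lemma 3 give (12) for large $K$.

We combine (11) and (12) by truncation, as in [18]. Let $u\ge0$ vanish with probability at least $1/2$, with $\nu(u^2)=1$. Fix $R$ by $\ln R^2=4(C_1+1)$, and take $\varepsilon=1/(8R^2)$. Then

$$1\le2\,{\rm Var}_\nu\min(u,R)+\frac{{\rm Ent}_\nu u^2+1}{\ln R^2}\le\frac12+C\mathcal E(u)+e^{-cN}\|u\|^2.$$

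Applying this to the positive and negative parts of $f$ minus its median proves the variance bound in (4). The entropy bound follows from (11) and Rothaus' inequality [18], ${\rm Ent}\,f^2\le{\rm Ent}(f-\nu f)^2+2{\rm Var}f$. ∎

*Proof of the Corollary.* Let $\rho_t$ be the density after a Poisson number of steps with mean $Nt$. Then $\|\rho_t\|\le\|\rho_0\|$ and $\frac d{dt}{\rm Ent}\,\rho_t\le-4\mathcal E(\sqrt{\rho_t})$ [19]. By (4),

$${\rm Ent}\,\rho_t\le Ne^{-t/C}+e^{-cN}\|\rho_0\|.$$

By Pinsker's inequality we may thus assume a stationary start, at a cost $\delta/2$.

Let $\phi$ have mean zero, and put $u=[1+n(1-P)]^{-1}\phi$, so that $\|u\|\le\|\phi\|$. For $|\lambda|\le1$ we have $n^{-2}\sum_{s,t=1}^n\lambda^{|s-t|}\le3/[1+n(1-\lambda)]$. The time average $\bar\phi$ therefore has variance at most $3v$, where $v=\nu(\phi u)\ge n\mathcal E(u)/N$. By the Cauchy–Schwarz inequality and (4),

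$$v^2\le{\rm Var}_\nu\phi\,\big(CNv/n+e^{-cN}\|\phi\|^2\big),$$

and hence

$${\rm Var}\,\bar\phi\le\frac{CN}n\,{\rm Var}_\nu\phi+e^{-cN}\|\phi\|^2.\tag{13}$$

Level $E$ has $\nu$-weight at least $c$, since this holds given each regular skeleton. Applying (13) to its centred indicator gives $counts\ge cn$, except with probability $CN/n$.

Next take $\phi=1_{H=E}\,(N^{\rm up}-\langle N^{\rm up}(E)\rangle)/N$. Since $\mathcal E(N^{\rm up})\le CN$, (4) gives ${\rm Var}_\nu\phi\le C/N$, so ${\rm Var}\,\bar\phi\le C/n$. Also $\langle N^{\rm up}(E)\rangle\ge cN$, by (9) and the pattern count preceding (6). Chebyshev's inequality gives the stated error, and $N^{\rm dn}$ is treated in the same way. ∎

*Proof of Theorem 3.* Inequality (4) says nothing about exponentially small sets. For those we prove the following claim. For each small $\gamma>0$ there are $m$ and $\varepsilon>0$ such that, if a subset $U$ of level $E$ has $|U|\le e^{-\gamma N}g(E)$, then at least $\varepsilon|U|$ of its states are within $m$ flips of a state of level $E$ outside $U$.

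Let $e_*$ and $s_*$ be the limiting energy and entropy per site of $\mu$. Then $E=(e_*+o(1))N$ and $\ln g(E)\le(s_*+o(1))N$. Choose $\varepsilon$ small, then $R$ large, then $b$ large. Let $\Lambda$ be a union of $b$ disjoint $R\times R$ squares, and put $m=bR^2$. Call $\Lambda$ *typical* for a state $S$ of level $E$ if its squares contain between $(e_*-\varepsilon)m$ and $(e_*+\varepsilon)m$ unsatisfied bonds.

In that case, refill the squares with independent canonical samples from the $R\times R$ torus. By the law of large numbers, the following hold together with probability at least $1/2$:

- the filling has probability at most $e^{-(s_*-\varepsilon)m}$;
- the new energy is within $4\varepsilon m$ of $E$;
- $\Lambda$ contains $cm$ on switches and $cm$ off switches, with $c$ independent of $\varepsilon$.

Flipping at most $2\varepsilon m$ switches restores level $E$, and at most $\sum_{j\le2\varepsilon m}\binom mj$ fillings give the same result. So at least $e^{(s_*-\gamma/2)m}$ states of level $E$ agree with $S$ outside $\Lambda$.

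Tile all but $O(L)$ sites with squares, and group the squares at random into such sets $\Lambda$. For every $S$ of level $E$, Chebyshev's inequality shows that each group is typical with probability at least $1-\varepsilon$. Let $X$ be uniform on $U$. By the chain rule, and because conditioning lowers Shannon entropy,

$$\ln|U|\ge\mathbb E\sum_\Lambda\ln\#\{S\in U:\ S=X\text{ outside }\Lambda\}.$$

If the claim failed, the right side would be at least $(1-2\varepsilon)(s_*-\gamma/2)(N-O(L))$. This exceeds $\ln g(E)-\gamma N$, a contradiction.

Next, let two states $S,S'$ of level $E$ differ on a set $D$ of at most $m$ sites. We may assume that $S$ has at least $E/2\ge cN$ unsatisfied vertical bonds. It then has $cN$ maximal vertical runs of bounded length. Only $O(L)$ of them meet the rows within distance two of $D$, and both facts survive a bounded number of segment reversals.

Apply Lemma 2 repeatedly to short runs avoiding those rows, stopping as soon as $H\le E-4m$. Flip the spins of $D$, and then undo the descent. This leads from $S$ to $S'$ with $E-8m-4\le H\le E+2$, and Lemma 1 lifts the path into $W$. All its states differ from $S$ by boundedly many segment reversals. After erasing loops, its length is thus at most $N^C$, and any given flip serves at most $N^C$ starting states $S$.

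Now take any $U$ with $|U|\le g(E)/2$. Let $f$ be the probability, as a function of the start, that the first visit to level $E$ (time zero included) falls in $U$. The recorded chain is symmetric, and the conductance of $U$ in it equals $\mathcal E(f)/(N\nu(U))$.

Fix $\gamma$ smaller than the constant $c$ in (4). If $|U|>e^{-\gamma N}g(E)$, then ${\rm Var}_\nu f\ge\nu(U)/2$ and (4) give $\mathcal E(f)\ge c\,\nu(U)$. Otherwise we have $\varepsilon|U|$ paths along which $f$ falls from 1 to 0, and the Cauchy–Schwarz inequality gives $\mathcal E(f)\ge N^{-C}\nu(U)$.

By Cheeger's inequality [19], the spectral gap is at least $N^{-C}$. The holding probability is at least $N^{-2}$, because a rising spin can be flipped and flipped back. These two bounds give the theorem. ∎

*Proof of Theorem 4.* Let $\mathcal G^K$ be $\mathcal G$ with the expectation restricted to $|H-E|\le K\sqrt{N\ln N}$. We shall prove two canonical statements. First, $\mu(W)\ge N^{-C_0}$ for some $C_0$. Second, for every $k$ there is $K$ such that all $F$ with $\|F\|\le1$ (even, if $\beta>\beta_c$) satisfy

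$$\min_{b\in\mathbb R}\mu[(F-b)^2;W]\le N^K\mathcal G^K(F)+N^{-k}.\tag{14}$$

These imply (5) as follows. Take $\|f\|=1$, and let $F=\nu(f|\eta)$ on regular skeletons and zero elsewhere. It is even if $f$ is. By (6) and Hoeffding's inequality, outside an event of probability $N^{-k-K-2}$ we have $M\ge2aN$, and the number of on switches is within $C\sqrt{N\ln N}$ of $pM$. If also $|H-E|\le K\sqrt{N\ln N}$, then $N(q-p)^2\le C\ln N$. In that case $\eta$ and its neighbours are regular, and (7) and (8) give

$$\mu(W|\eta)\ge N^{-C},\qquad\mu(\eta)\le N^C\nu(\eta).\tag{15}$$

Thus $\mathcal G^K(F)\le N^C\mathcal D(F)+N^{-k-K}$. Dividing (14) by $\mu(W)$ and using Lemma 3, we get ${\rm Var}_\nu f\le N^C\mathcal E(f)+CN^{C_0-k}$. This is (5), as $k$ is arbitrary. The relaxation statement follows from $\frac d{dt}{\rm Var}\,\rho_t=-2\mathcal E(\rho_t)$.

Consider first $\beta>\beta_c$. By (E), (9) holds, and Chernoff's bound gives $\mu(|H-E|>K\sqrt{N\ln N})\le2N^{-cK^2}$. So it suffices to prove ${\rm Var}_\mu F\le N^C\mathcal G(F)+N^{-k}$ for even $F$.

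Let $t$ be the time given by (D) for accuracy $\varepsilon=N^{-k-2}$. Couple monotonically a stationary heat-bath chain $X$ with a chain $Y$ started from the ground state whose sign $\sigma$ is that of $\Sigma(X_0)$. Even observables of $Y_t$ have the same law as under a random ground-state start. By (D), $\Sigma(X)$ changes sign before time $t$ with probability at most $N^Ce^{-cL}$. Therefore

$$2\,\mathbb P(X_t\ne Y_t)\le\mathbb E\big[\sigma\Sigma(Y_t)-\sigma\Sigma(X_t)\big]\le\mathbb E|\Sigma(Y_t)|-\mu|\Sigma|+N^Ce^{-cL}\le2\varepsilon N.$$

It follows that $\mathbb E[F(X_t)|X_0]$ has variance at most $C\varepsilon N$. The heat-bath semigroup lowers the variance of $F$ by at most $t\,\mathcal G(F)$ in time $t$. This proves the required bound.

At $\beta_c$ that argument fails, because the energy variance is of order $N\ln N$, while the switches supply only order $N$. We use whole squares of the lattice as a larger reservoir.

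Let $H_B$ count the unsatisfied bonds in a set $B$. By Griffiths' inequality, changing $\beta$ on $B$ alone moves the mean of $H_B$ no further than changing it everywhere. In the latter case, all bonds are equivalent. Integrating twice and using (E), we find for small $|t|$ that

$$\ln\mu\big[e^{t(H_B-\mu H_B)}\big]\le Ct^2|B|\ln N.\tag{16}$$

We also need a lower bound on the fluctuations.

**Lemma 4.** *Take two independent critical states of a large $\ell\times\ell$ square, with the same arbitrary boundary spins. With probability at least $c$, their energies differ by at least $cs$, where $s=\ell\sqrt{\ln\ell}$.*

*Proof.* Let $B$ consist of the bonds of the central square of side $\lfloor\ell/4\rfloor$. Place it first in a torus of side $2\ell$. Boundedly many translates of $B$ cover that torus, and bond energies are positively correlated. So (E) gives ${\rm Var}\,H_B\ge cs^2$. By (16), the fourth central moment is at most $Cs^4$. By the Hölder and Paley–Zygmund inequalities, $H_B$ deviates from its mean by $cs$ in each direction with probability at least $c$.

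In the FK coupling, satisfied bonds are opened independently. So in any set of $O(\ell^2)$ bonds, the number of open bonds is a fixed affine function of the energy, up to an error of root mean square $O(\ell)=o(s)$. Let $X$ count the open bonds of $B$. For some $x_0$, both $X\ge x_0+cs$ and $X\le x_0-cs$ then have probability at least $c$ on the torus.

Return to the square. With probability at least $c$, a plus circuit surrounds its central square of side $\ell/2$. Indeed, the worst boundary is minus, and there (F) supplies a dual circuit enclosing an open circuit, which is plus with probability $1/2$. Condition on the outermost plus circuit and the spins outside it. The FK measure inside is wired.

By comparison of boundary conditions, the increasing event $X\ge x_0+cs$ still has probability at least $c$. So does the decreasing event $X\le x_0-cs$: by (F) a dual circuit surrounds $B$ with probability at least $c$, and inside the outermost one the measure is free.

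Let $Y$ count the other open bonds inside the plus circuit, and let $y_0$ be its median. By FKG, both $X+Y\ge x_0+y_0+cs$ and $X+Y\le x_0+y_0-cs$ have probability at least $c/2$. Hence the energy avoids any prescribed interval of length $c's$ with probability at least $c'$. Centre that interval at the energy of the second state. ∎

Now place $J=\lceil A\ln N\rceil$ non-adjacent squares of side $\ell=\lfloor L/(2\sqrt J)\rfloor$, where $A$ is a large constant. Let $\tau$ denote the spins outside them, and $H_j$ the energy of the bonds touching square $j$. Put $r=K_0\sqrt{N\ln N}$ and $V_i=\{|H-E|\le ir\}$. Call a state *tame* if $|H_j-\mu H_j|\le r$ for all $j$. By (16), for a large absolute $K_0$, states are tame except with probability $e^{-10J}$.

Let $S,S'$ be canonical states sharing $\tau$ and independent given $\tau$. Taking each square from either $S$ or $S'$ gives $2^J$ *hybrids*, each with law $\mu$. Their extreme energies are

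$$\tfrac12[H(S)+H(S')]\pm\tfrac12\sum_j|H_j(S)-H_j(S')|.$$

By Lemma 4 and conditional independence, the sum exceeds $c_1\sqrt{JN\ln N}$ except with probability $e^{-cJ}$. By (16), $H(S)$ and $H(S')$ are within a quarter of this amount of $\mu(H)$, except with probability $4e^{-cJ}$. So is $E$, if $A$ is large. Then $E$ lies between the two extremes.

If $S$ and $S'$ are tame, replacing one square changes $H$ by at most $2r$, so some hybrid lies in $V_1$. Markov's inequality and a union bound over the hybrids give

$$\mu(V_1|\tau)\ge2^{-J-1},\tag{17}$$

except on a set of $\tau$ of probability $Ce^{-c_2J}$, where $c_2$ does not depend on $A$. Call $\tau$ *good* if (17) holds. For one fixed $A$, (17) gives $\mu(V_1)\ge N^{-C}$. The argument leading to (15) then gives $\mu(W)\ge N^{-C_0}$.

It remains to prove (14). Let $S,S'\in V_2$ be tame, and replace the squares one at a time. Choose an energy-lowering square when $H\ge E$, and an energy-raising one otherwise. If none is available, the remaining replacements lead monotonically to $H(S')$. All these hybrids therefore stay in $V_2$.

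When square $j$ is replaced, we have $|H-H_j+\mu H_j-E|\le3r$. This event does not depend on the spins of that square, and its tame states lie in $V_4$. We may thus apply (C) inside the square, conditionally on the rest. Put $\mathcal G'=\mathcal G^{4K_0}(F)$. Using the Cauchy–Schwarz inequality and summing over all hybrids, we obtain for large $A$

$$\Theta:=\mathbb E\big[(F(S)-F(S'))^2;\ S,S'\in V_2\big]\le CJ2^JN^z\big(\mathcal G'+Ne^{-10J}\big)\le e^J\big(\mathcal G'+e^{-10J}\big).$$

Let $G=\mu(F|\tau,V_2)$ for good $\tau$, and zero otherwise. By (17),

$$\mu[(F-G)^2;\ V_2,\ \tau\text{ good}]\le2^J\Theta.\tag{18}$$

Suppose $\tau$ and $\tau^x$ are both good. Since $\nabla_xG$ depends only on $\tau$, (17) lets us restrict its mean square to $V_1$, at the cost of a factor $2^{J+1}$. There we write $\nabla_xG=\nabla_xF+\nabla_x(G-F)$. Both $S$ and $S^x$ lie in $V_2$ and have comparable weights, so (18) applies to each. Adding the contribution of the $\tau$ that are not good,

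$$\mathcal G(G)\le CN\big(2^J\mathcal G'+4^J\Theta+e^{-c_2J}\big).$$

Apply (C) on the torus to $G$, and use (18) once more:

$$\mu[(F-\mu G)^2;W]\le CN^{z+1}\big(e^{3J}\mathcal G'+e^{-7J}+e^{-c_2J}\big).$$

For $A$ large in terms of $k$, this is (14). Theorem 4 is proved. ∎

To summarise, the behaviour observed in [2] on one lattice has been proved and extended: $i$) the planar simulator is unbiased for every $L\ge4$ and every $E\le N$, although this fails in higher dimensions; $ii$) throughout the paramagnetic phase, in any dimension, the prefactor of $1/\sqrt{counts}$ does not grow with the system; $iii$) in the planar paramagnet, the recorded chain mixes in polynomially many counts from every state; $iv$) in the plane, polynomial relaxation from warm starts persists in the critical region and, for even observables, below it. We have not proved worst-case rates at or below the critical temperature, nor any rate there for $d\ge3$. The exponents in Theorems 3 and 4 are not optimised.

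**References**

[1] P.M.C. de Oliveira, T.J.P. Penna and H.J. Herrmann, *Braz. J. Phys.* **26**, 677 (1996).

[2] P.M.C. de Oliveira, *Braz. J. Phys.* **30**, 766 (2000).

[3] K.-C. Lee, *J. Phys.* **A23**, 2087 (1990).

[4] M. Creutz, *Phys. Rev. Lett.* **50**, 1411 (1983); G. Bhanot, S. Black, P. Carter and R. Salvador, *Phys. Lett.* **B183**, 331 (1987).

[5] F. Wang and D.P. Landau, *Phys. Rev. Lett.* **86**, 2050 (2001); J.-S. Wang and R.H. Swendsen, *J. Stat. Phys.* **106**, 245 (2002); N. Rose and J. Machta, *Phys. Rev.* **E100**, 063304 (2019).

[6] G. Fort, B. Jourdain, E. Kuhn, T. Lelièvre and G. Stoltz, *Math. Comp.* **84**, 2297 (2015).

[7] R. Bauerschmidt and B. Dagallier, *Comm. Pure Appl. Math.* **77**, 2568 (2024) (also arXiv:2202.02301).

[8] E. Lubetzky and A. Sly, *Commun. Math. Phys.* **313**, 815 (2012) (also arXiv:1001.1613).

[9] R. Gheissari and A. Sinclair, *Ann. Appl. Probab.* **33**, 3916 (2023) (also arXiv:2106.11296), Theorem 1.1 and its footnote on accuracy.

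[10] S.L. Lu and H.-T. Yau, *Commun. Math. Phys.* **156**, 399 (1993); N. Cancrini, F. Martinelli and C. Roberto, *Ann. Inst. H. Poincaré Probab. Statist.* **38**, 385 (2002); F. Barthe and E. Milman, *Commun. Math. Phys.* **323**, 575 (2013).

[11] G. Grimmett, *The Random-Cluster Model*, Springer (2006).

[12] M. Aizenman, D.J. Barsky and R. Fernández, *J. Stat. Phys.* **47**, 343 (1987). The bound passes to the torus by the Simon–Lieb inequality: E.H. Lieb, *Commun. Math. Phys.* **77**, 127 (1980).

[13] T.-Y. Lee and H.-T. Yau, *Ann. Probab.* **26**, 1855 (1998).

[14] B. Kaufman, *Phys. Rev.* **76**, 1232 (1949); A.E. Ferdinand and M.E. Fisher, *Phys. Rev.* **185**, 832 (1969).

[15] H. Duminil-Copin, C. Hongler and P. Nolin, *Comm. Pure Appl. Math.* **64**, 1165 (2011).

[16] M. Bestvina and N. Brady, *Invent. Math.* **129**, 445 (1997).

[17] F.R. Nardi and A. Zocca, *Stoch. Proc. Appl.* **129**, 4556 (2019).

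[18] M. Röckner and F.-Y. Wang, *J. Funct. Anal.* **185**, 564 (2001); O.S. Rothaus, *J. Funct. Anal.* **64**, 296 (1985).

[19] P. Diaconis and L. Saloff-Coste, *Ann. Appl. Probab.* **6**, 695 (1996); D.A. Levin and Y. Peres, *Markov Chains and Mixing Times*, 2nd ed., AMS (2017).
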